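\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Towers of every height without symmetry]{Towers of every height for the perturbed Yamabe equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed manifold of dimension $N\ge7$ and positive Yamabe type, not conformally diffeomorphic to the round sphere. We show that there is $\e_0>0$ such that, for every $\e\in(0,\e_0)$ and every $k\ge1$, the equation
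$$-\mathcal L_gu+\e u=u^{\frac{N+2}{N-2}}\quad\text{in }M$$
has a positive solution which is a tower of $k$ bubbles. No symmetry or non-degeneracy is assumed. The towers can be placed at any non-degenerate critical point of $|\Weyl_g|^2$ where the Weyl tensor is not zero, as conjectured by Morabito, Pistoia and Vaira. Since $\e_0$ does not depend on $k$, each of these equations has infinitely many positive solutions. It also has a singular solution which is not asymptotic to a Fowler solution.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $N$, with scalar curvature $R_g$ and conformal Laplacian $\mathcal L_g=\Delta_g-\frac{N-2}{4(N-1)}R_g$. We assume that it has positive Yamabe type, that is, $-\mathcal L_g$ is coercive. The positive solutions of the Yamabe equation $-\mathcal L_gu=u^{\frac{N+2}{N-2}}$ correspond to conformal metrics of constant scalar curvature. They exist by the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{lp}). Outside the conformal class of the round sphere they form a compact set when $N\le24$ (Khuri, Marques and Schoen \cite{kms}, using the positive mass theorem), while compactness can fail when $N\ge25$ (Brendle \cite{b}, Brendle and Marques \cite{bm}).

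A central step in the compactness proofs is to show that a blow-up point carries a single bubble. This property is sensitive to the potential, as one sees from the linear perturbation
\begin{equation}\label{eq}
-\mathcal L_gu+\e u=u^{\frac{N+2}{N-2}},\qquad u>0\quad\text{in }M,
\end{equation}
where $\e>0$ is small. For $N\ge4$, Esposito, Pistoia and V\'etois \cite{epv} found solutions of \eqref{eq} which blow up as $\e\to0$. Pistoia and Vaira \cite{pv} found \emph{clustering} blow-up points, where bubbles of comparable heights accumulate. We are concerned with \emph{towering} blow-up points, where bubbles of very different heights sit on top of each other. Two existence results are known, both for $N\ge7$.
\begin{itemize}
\item Morabito, Pistoia and Vaira \cite{mpv} built towers at a point $\xi_0$ with $\Weyl_g(\xi_0)\ne0$, provided that $M$ is \emph{symmetric with respect to $\xi_0$}. This means that an isometry $\sigma$ fixes $\xi_0$ and has $d\sigma_{\xi_0}=-\mathrm{id}$. They conjectured that the symmetry can be dropped if $\xi_0$ is a non-degenerate critical point of $|\Weyl_g|^2_g$.
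\item Premoselli \cite{pr} built towers without symmetry on locally conformally flat manifolds, at a non-degenerate critical point of the mass. He also points out that such towers do not occur when $N\le6$, by the arguments of Druet \cite{d}.
\end{itemize}
In both results the number $k$ of bubbles is fixed first, and $\e$ is then taken small in terms of $k$. Three questions remain.
\begin{itemize}
\item[(i)] Is the conjecture of \cite{mpv} true?
\item[(ii)] Do towers exist when neither symmetry nor non-degeneracy is assumed?
\item[(iii)] Can a single equation \eqref{eq} have towers of every height?
\end{itemize}
We answer all three positively. We distinguish two cases, and in each we define an exponent $q$ and a smooth function $\Gamma$ on $M$:
\begin{itemize}
\item[(W)] if $\Weyl_g\not\equiv0$, then $q=4$ and $\Gamma=|\Weyl_g|_g^2$;
\item[(F)] if $g$ is locally conformally flat, then $q=N-2$ and $\Gamma$ is the mass (see Section \ref{geo}).
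\end{itemize}
We write $W_{\mu,\xi}$ for the bubble of scale $\mu$ and centre $\xi$ defined in \eqref{W}, and $S_N=\int_{\R^N}U^{\frac{2N}{N-2}}$, where $U$ is the Euclidean bubble.

\begin{theorem}\label{main}
Let $N\ge7$, and assume that $(M,g)$ is not conformally diffeomorphic to the round sphere. Let $K$ be one of the following sets:
\begin{itemize}
\item[(a)] the set of maximum points of $\Gamma$;
\item[(b)] $\{\xi_0\}$, where $\Gamma(\xi_0)>0$ and $\xi_0$ is an isolated critical point of $\Gamma$ with non-zero local degree, for instance a non-degenerate one;
\item[(c)] $\{\xi_0\}$, where $\Gamma(\xi_0)>0$ and $M$ is symmetric with respect to $\xi_0$.
\end{itemize}
Then there is $\e_0>0$ such that, for every $\e\in(0,\e_0)$ and every integer $k\ge1$, problem \eqref{eq} has a smooth solution
$$u_{\e,k}=\sum_{j=1}^kW_{\mu_j,\xi_j}+\phi$$
with the following properties. As $\e\to0$, uniformly in $k$ and in $j\in\{2,\dots,k\}$,
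\begin{align*}
d_g(\xi_1,K)&=o(1),& \mu_1^{q-2}&=\Big(\frac{\kappa_1}{\Gamma(\xi_1)}+o(1)\Big)\e,\\
d_g(\xi_j,\xi_{j-1})&=o(\mu_{j-1}),& \Big(\frac{\mu_j}{\mu_{j-1}}\Big)^{\frac{N-6}2}&=(\kappa_2+o(1))\,\e\mu_{j-1}^2,\\
\|\phi\|_{H^1(M)}&=o(\sqrt\e\,\mu_1),& \int_Mu_{\e,k}^{\frac{2N}{N-2}}\,d\nu_g&=kS_N+o(1).
\end{align*}
The constants $\kappa_1,\kappa_2>0$ depend only on $N$ and $q$. In case {\rm(c)} the solutions are symmetric and $\xi_j=\xi_0$ for all $j$.
\end{theorem}

Case (a) needs no further hypothesis on the manifold. Case (b) proves the conjecture of \cite{mpv} and includes the existence theorem for \eqref{eq} in \cite{pr}. Case (c) includes the theorem of \cite{mpv}. In all three cases $\e_0$ is independent of $k$, which has the following consequences for a fixed equation.

\begin{theorem}\label{fixed}
Let $(M,g)$ be as in Theorem \ref{main}. For every sufficiently small $\e>0$:
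\begin{itemize}
\item[(i)] problem \eqref{eq} has infinitely many solutions, and they are unbounded both in $H^1(M)$ and in $L^\infty(M)$;
\item[(ii)] there are a point $\xi_*\in M$ and a smooth positive solution $u$ of the equation in $M\setminus\{\xi_*\}$ such that
$$0=\liminf_{x\to\xi_*}d_g(x,\xi_*)^{\frac{N-2}2}u(x)<\limsup_{x\to\xi_*}d_g(x,\xi_*)^{\frac{N-2}2}u(x)<\infty .$$
\end{itemize}
\end{theorem}

On the round sphere, (i) holds for every $\e>0$ by results of Chen, Wei and Yan \cite{cwy} ($N\ge5$) and V\'etois and Wang \cite{vw} ($N=4$), which use its symmetries. On general manifolds, the solutions of large energy in \cite{epv} require $\e$ to be small in terms of the energy. The existence of one solution for an arbitrary smooth coercive potential is the subject of the recent paper of Chen and Ma \cite{cm}.

Statement (ii) contrasts with the case $\e=0$. There, a non-removable isolated singularity is asymptotic to a Fowler solution, so that the lower limit is positive, if the metric is flat \cite{cgs} or if $N\le29$ (see \cite{hjwxz} and its first part). Behaviour like that in (ii) was found by Chen and Lin \cite{cl} for the Euclidean prescribed scalar curvature equation.

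The proof is a Ljapunov--Schmidt reduction. The concentration rates are those of \cite{mpv,pr}, and the use of conformal normal coordinates depending on the centre comes from \cite{epv}. From \cite{pr} we take the idea of controlling the remainder pointwise and of measuring the position of each bubble in the scale of the previous one. Reductions in weighted sup norms, with constants independent of the number of bubbles, were developed for other configurations in \cite{wy,lwx}. Three points are specific to our argument.

First, one weight, which is a pure power below the scale $\mu_1$, controls the remainder at all levels of the tower. It replaces the splitting of the remainder in \cite{mpv} and the annulus by annulus analysis in \cite{pr}, and it makes every constant independent of $k$.

Second, in case (W) the force exerted on the first bubble by the second is of order $\e\mu_2^2/\mu_1$. When $N\ge22$ this is not small compared with the force $\mu_1^4\nabla\Gamma$ which should locate the tower. We therefore move all the bubbles and the remainder together along the flow of one vector field, so that the internal forces cancel. This is close in spirit to the use of Pohozaev identities in \cite{pwy}.

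Third, the critical point of the reduced energy is a saddle, and in case (a) the degree may vanish. We find it by Wa\.zewski's retraction argument \cite{w}.

Section \ref{geo} contains the geometric material and Section \ref{ansatz} the ansatz. Section \ref{LS} gives the steps of the reduction and proves the two theorems. The estimates are proved in the Appendix. We leave open whether Theorem \ref{fixed} holds for all $\e>0$.

\section{Conformal normal coordinates, the mass and some examples}\label{geo}

From now on $N\ge7$, and we set
$$m=\frac{N-2}2\ge\frac52,\qquad p=\frac{N+2}{N-2}=1+\frac2m<2,\qquad L_\e=-\mathcal L_g+\e .$$
Integrals over subsets of $M$ are taken with respect to the volume element $d\nu_g$.

\subsection{Conformal normal coordinates}
We use the following facts (see \cite[Section 5]{lp} and \cite[Section 2]{epv}). There is a smooth positive function $(\xi,x)\mapsto\Lambda_\xi(x)$ on $M\times M$, with $\Lambda_\xi(\xi)=1$ and $\nabla\Lambda_\xi(\xi)=0$, such that the metrics $g_\xi=\Lambda_\xi^{2/m}g$ have these properties. In case (F), $g_\xi$ is flat in a ball of fixed radius about $\xi$. In case (W), its volume density $v_\xi$ in $g_\xi$-normal coordinates $y$ at $\xi$ and its scalar curvature satisfy
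\begin{equation}\label{cnc}
v_\xi=1+O(|y|^N),\qquad R_{g_\xi}=O(|y|^2),\qquad \Delta_{g_\xi}R_{g_\xi}(\xi)=-\tfrac16|\Weyl_g(\xi)|_g^2 .
\end{equation}
Conformal covariance reads $\mathcal L_g(\Lambda_\xi w)=\Lambda_\xi^p\mathcal L_{g_\xi}w$.

These requirements amount to prescribing $\Lambda_\xi$ near $\xi$ in case (F), by Liouville's theorem, and its $(N-1)$-jet at $\xi$ in case (W), by \cite[Theorem 5.2]{lp}. They are therefore preserved when $\log\Lambda$ is averaged over the isometry group. So we may assume that $\Lambda_{\sigma(\xi)}\circ\sigma=\Lambda_\xi$ for every isometry $\sigma$.

Let $\chi$ be a smooth cut-off function with small support, with $0\le\chi\le1$ and $\chi=1$ near $0$. We put
$$Q_\xi(x)=\chi(d_g(\xi,x))\,d_{g_\xi}(\xi,x)^2+1-\chi(d_g(\xi,x)).$$
This function is smooth on $M\times M$ and positive off the diagonal.

\subsection{The mass}
In case (F), let $G_\xi>0$ be the Green function of $L_0$ with pole $\xi$, multiplied by $(N-2)|\mathbb S^{N-1}|$. Since $L_0(G_\xi-\Lambda_\xi Q_\xi^{-m})$ is smooth on $M\times M$, we have
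\begin{equation}\label{green}
G_\xi=\Lambda_\xi\,(Q_\xi^{-m}+H_\xi)
\end{equation}
with $H$ smooth on $M\times M$ and $H_\xi$ harmonic for $g_\xi$ near $\xi$. The mass is $\Gamma(\xi)=H_\xi(\xi)$. By the positive mass theorem of Schoen and Yau \cite{sy}, it is positive everywhere unless $(M,g)$ is conformally diffeomorphic to the round sphere. In case (W) we put $H=0$. In both cases $\max_M\Gamma>0$ under the assumptions of Theorem \ref{main}.

\subsection{Examples}
Theorem \ref{main}(a) applies to every metric of positive scalar curvature on a closed manifold of dimension $N\ge7$ which is not diffeomorphic to a sphere. It also covers the potentials $\e h$ with $h$ smooth and positive. Indeed, the substitution $u=h^{m/2}w$ turns $-\mathcal L_gu+\e hu=u^p$ into \eqref{eq} for the metric $hg$.

The round sphere $\mathbb S^N\subset\R^{N+1}$ has to be excluded. There the Kazdan--Warner identity gives $\int x\,u^2=0$ for every solution of \eqref{eq}. For a family as in Theorem \ref{main}, on the other hand, the measures $\mu_1^{-2}u^2d\nu_g$ converge along a subsequence to a non-zero multiple of one Dirac mass.

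\section{The ansatz}\label{ansatz}

We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. \emph{All constants, and all terms $o(1)$ as $\e\to0$, are uniform in the number $k$ of bubbles, in their indices and in the parameters.}

\subsection{Preliminaries}
Let $U(y)=\alpha_N(1+|y|^2)^{-m}$ with $\alpha_N=(N(N-2))^{m/2}$, and let $U_\mu=\mu^{-m}U(\cdot/\mu)$. Then $-\Delta U_\mu=U_\mu^p$. By \cite{be}, the solutions of $-\Delta\psi=pU^{p-1}\psi$ in $\mathcal D^{1,2}(\R^N)$ are spanned by
$$\psi^0=-y\cdot\nabla U-mU,\qquad \psi^i=-\partial_iU\quad(1\le i\le N).$$
We shall need the positive constants
$$B_N=\frac12\int_{\R^N}U^2,\qquad C_N=\int_{\R^N}U^p,\qquad
A_N=\begin{cases}\frac{N-2}{96N(N-1)}\int_{\R^N}|y|^2U^2&\text{in case (W)},\\[2pt] \frac12\alpha_NC_N&\text{in case (F)},\end{cases}$$
and the exponent
$$\beta=\frac12\Big(1+\frac1{m+2}\Big)\in\Big(\frac12,\frac p2\Big).$$
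The energy associated with \eqref{eq} is
$$J_\e(u)=\frac12\int_MuL_\e u-\frac1{p+1}\int_M(u^+)^{p+1},\qquad u\in H^1(M).$$
For $\xi\in M$ and small $\mu>0$ we define the bubble
\begin{equation}\label{W}
W_{\mu,\xi}=\alpha_N\mu^m\Lambda_\xi\big[(\mu^2+Q_\xi)^{-m}+H_\xi\big].
\end{equation}

Let $\vartheta=\mu+d_g(\xi,x)$. For a smooth vector field $X$ on $M$, let $D_X=X(\xi)\cdot\nabla_\xi+X(x)\cdot\nabla_x$. Given a function $A(\mu,\xi,x)$, we write $A=O_*(b)$ if
$$|A|+|\mu\partial_\mu A|+\vartheta|\nabla_\xi A|+\vartheta|\nabla_xA|+|D_XA|\lesssim b\qquad\text{whenever }\|X\|_{C^1}\lesssim1 .$$
Note that $D_X$, which moves $\xi$ and $x$ together, costs no factor $\vartheta^{-1}$.

We fix finitely many $N$-tuples $(e_1,\dots,e_N)$ of smooth vector fields such that, on each ball of a fixed small radius, one of them is an orthonormal frame. Using such a frame near $\xi$, we set $\partial^0=\mu\partial_\mu$ and $\partial^i=\mu\,e_i(\xi)\cdot\nabla_\xi$ for $1\le i\le N$. The next lemma is proved in the Appendix.

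\begin{lemma}\label{one}
Let $W=W_{\mu,\xi}$ and $E^0=L_0W-W^p$. For small $\mu$ the following hold, uniformly in $\xi$.
\begin{itemize}
\item[(i)] $W\simeq\mu^m\vartheta^{-2m}$, and $W$ and $\partial^iW$ are $O_*(W)$. As $\mu\to0$, the functions $\mu^mW(\exp_\xi\mu y)$ and $\mu^m(\partial^iW)(\exp_\xi\mu y)$ converge in $C^1_{\rm loc}(\R^N)$ to $U$ and $\psi^i$.
\item[(ii)] $E^0=O_*(\vartheta^{q-2}W)$ and $E^0=O_*(\mu^{q\beta}\vartheta^{-m-2})$.
\item[(iii)] $J_\e(W)=\frac{S_N}N+B_N\e\mu^2-A_N\Gamma(\xi)\mu^q+O(\e\mu^3+\mu^{q+1}|\log\mu|)$. The same bound holds for $\mu\partial_\mu$ and $\nabla_\xi$ of the remainder.
\end{itemize}
\end{lemma}

\subsection{The tower}
Fix $T>1$. Let $\cP$ be the set of triples $(\xi,t,z)$ with
$$\xi\in M,\qquad t\in[1/T,T]^k,\qquad z=(z_2,\dots,z_k)\in(T_\xi M)^{k-1},\quad|z_j|\le1 .$$
All the constructions below are equally valid in a neighbourhood of $\cP$. We define
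\begin{equation}\label{par}
\mu_1=(t_1\e)^{\frac1{q-2}},\qquad \mu_j=\mu_{j-1}\big(t_j\e\mu_{j-1}^2\big)^{\frac1{m-2}},\qquad \xi_j=\exp_\xi\Big(\sum_{i=2}^j\mu_{i-1}z_i\Big),
\end{equation}
so that $\xi_1=\xi$. For small $\e$, the map $(\xi,t,z)\mapsto(\mu_j,\xi_j)_{j\le k}$ is a diffeomorphism onto its image, and we use both systems of variables. The tower is
$$\cW=\sum_{j=1}^kW_j,\qquad W_j=W_{\mu_j,\xi_j}.$$
Terms which refer to a bubble with index outside $\{1,\dots,k\}$ are understood to be zero.

Put $\delta_j=\e\mu_j^2$, $\rho_1=1$ and $\rho_j=\mu_j/\mu_{j-1}$ for $j\ge2$. Then
\begin{equation}\label{rel}
\mu_1^q=t_1\delta_1,\qquad \rho_j^{m-2}=t_j\delta_{j-1},\qquad \rho_j^m=t_j\delta_j\qquad(j\ge2).
\end{equation}
In particular $\rho_j=o(1)$ and $(\rho_{j+1}/\rho_j)^{m-2}\simeq\rho_j^2$ for $j\ge2$. Hence
\begin{equation}\label{rel2}
\rho_{j+1}=o(\rho_j),\qquad \delta_{j+1}=\rho_{j+1}^2\delta_j=o(\delta_j\rho_j)\qquad(j\ge1).
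\end{equation}
All the sums over bubbles below are therefore dominated by geometric series.

Every estimate will be written in terms of the single function
$$\theta(x)=\mu_k+d_g(x,\xi_k).$$
If $r_M=1+\operatorname{diam}M$, polar coordinates give
\begin{equation}\label{polar}
\int_M\theta^{-N}\Phi(\theta)\lesssim\int_0^{r_M}\Phi(r)\frac{dr}r\qquad\text{for all }\Phi\ge0 .
\end{equation}
Let $a_j(r)=\min\{r/\mu_j,\mu_j/r\}$ and $a=\max_ja_j$. Since $d_g(\xi_j,\xi_k)\lesssim\mu_j$, we have $\mu_j+d_g(\cdot,\xi_j)\simeq\mu_j+\theta$. Moreover $\sum_ja_j^\gamma\lesssim a^\gamma\le1$ for each fixed $\gamma>0$. Therefore
\begin{equation}\label{size}
W_j\simeq\theta^{-m}a_j(\theta)^m,\qquad \cW\simeq\theta^{-m}a(\theta)^m,\qquad \cW^{p-1}\simeq\theta^{-2}a(\theta)^2 .
\end{equation}
Recalling that $N=2m+2$, we deduce from \eqref{polar} that
\begin{equation}\label{inter}
\int_M(W_j^p+W_j)W_\ell\lesssim a_j(\mu_\ell)^m\qquad(j\ne\ell).
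\end{equation}

Let $r_j=\sqrt{\mu_{j-1}\mu_j}$ for $2\le j\le k$, $r_1=\infty$ and $r_{k+1}=0$. The sets $\cA_j=\{r_{j+1}\le\theta<r_j\}$ form a partition of $M$, and on $\cA_j$ we have $\cW-W_j\lesssim W_{j-1}+W_{j+1}\lesssim W_j$. So the interaction term $I=\cW^p-\sum_jW_j^p$ satisfies
\begin{equation}\label{I}
0\le I\lesssim W_j^{p-1}(W_{j-1}+W_{j+1})\quad\text{on }\cA_j .
\end{equation}
Together with \eqref{rel} and \eqref{inter}, this gives
\begin{equation}\label{Iint}
\int_MI\,\cW\lesssim\delta_2,\qquad \int_{\{\theta<r_{\ell+1}\}}I\,\cW\lesssim\delta_{\ell+1}\quad(\ell\ge1).
\end{equation}

\subsection{Setting of the problem}
Our weight is
$$\omega(r)=\delta_1^\beta\min\{1,r/\mu_1\}^p,\qquad \omega_j=\omega(\mu_j)=\delta_1^\beta(\delta_j/\delta_1)^{p/2}.$$
For $\phi,h\in C(M)$ and $c=(c_j^i)\in\R^{k(N+1)}$ we set
$$\|\phi\|_*=\max_M\frac{\theta^m|\phi|}{\omega(\theta)},\qquad \|h\|_{**}=\max_M\frac{\theta^{m+2}|h|}{\omega(\theta)},\qquad |c|_\omega=\max_{i,j}\frac{|c^i_j|}{\omega_j}.$$
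Since $\beta<p/2$, we have $\delta_j^{p/2}\le\omega_j\le\delta_j^\beta$. For $j\ge2$ we have $\omega_j^2=\delta_1^{2\beta-p}\delta_j^p$, with $\delta_1\ge\delta_{j-1}\simeq\rho_j^{m-2}$ and $\delta_j^p\simeq\rho_j^{m+2}$. As $(m-2)(p-2\beta)=1-\frac8{m(m+2)}$, it follows that
\begin{equation}\label{om}
\omega_j^2\lesssim\rho_j^{m+1+\eta}\quad(j\ge2),\qquad\text{where }\eta=\frac8{m(m+2)}>p-\frac32 .
\end{equation}
The last inequality is equivalent to $m^2-2m+8>0$. By \eqref{om} and $2\beta>1$,
\begin{equation}\label{om2}
\int_{\{\theta\le\mu_j\}}\theta^{-N}\omega(\theta)^2\lesssim\omega_j^2=o(\delta_j\rho_j)\quad(j\ge1),\qquad
\int_M\theta^{-N}\omega(\theta)^2\lesssim\omega_1^2|\log\mu_1|=o(\delta_1).
\end{equation}
We also have
\begin{equation}\label{om3}
a_j^p\,\omega_j\le\omega\le a_j^{-p}\omega_j,\qquad\text{so that}\qquad\int_M\theta^{-N}a_j(\theta)^m\omega(\theta)\lesssim\omega_j .
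\end{equation}

Let $\partial_j^i$ be the derivative $\partial^i$ acting on $(\mu_j,\xi_j)$, the scales and centres of the other bubbles being fixed. We put
$$Z_j^i=\partial_j^iW_j,\qquad Y_j^i=W_j^{p-1}Z_j^i,\qquad D_X=\sum_jX(\xi_j)\cdot\nabla_{\xi_j}+X(x)\cdot\nabla_x .$$
The span of the $Y_j^i$ does not depend on the frame. With $f(u)=(u^+)^p$, we define
$$\cE=L_\e\cW-f(\cW),\qquad \cS\phi=L_\e\phi-f'(\cW)\phi,\qquad \cN(\phi)=f(\cW+\phi)-f(\cW)-f'(\cW)\phi .$$
We look for a solution of the form $u=\cW+\phi$. We first find $(\phi,c)$ such that
\begin{equation}\label{aux}
L_\e u-f(u)=\cE+\cS\phi-\cN(\phi)=\sum_{i,j}c_j^iY_j^i,\qquad \int_M\phi\,Y_j^i=0\quad\text{for all }i,j,
\end{equation}
and then choose the parameters so that $c=0$.

\section{The Ljapunov--Schmidt procedure}\label{LS}

In this section $\e$ is smaller than a constant which depends only on $(M,g)$ and $T$. The two lemmas and the two propositions are proved in the Appendix.

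\subsection{The remainder term: solving equation \eqref{aux}}
We begin with the size of the error. The second part of the lemma says that a remainder which is bounded in $\|\cdot\|_*$ is negligible at every level of the tower.

\begin{lemma}\label{error}
\begin{itemize}
\item[(i)] If $\|X\|_{C^1}\lesssim1$, then $\|\cE\|_{**}+\|D_X\cE\|_{**}+\|\partial_\ell^i\cE\|_{**}\lesssim1$.
\item[(ii)] Let $s=0$ if $i=0$, and $s=1$ if $i\ge1$. If $\|\phi\|_*\lesssim1$, then
$$\int_M\big(|\phi\,\partial_\ell^i\cE|+|\cN(\phi)Z_\ell^i|\big)=o(\delta_\ell\rho_\ell^s)\qquad(1\le\ell\le k).$$
\end{itemize}
\end{lemma}

The linear operator is invertible on the constraint, with a bound independent of $k$.

\begin{lemma}\label{linear}
For each $h\in C(M)$ there is a unique pair $(\phi,c)$ such that $\cS\phi=h+\sum c_j^iY_j^i$ and $\int_M\phi\,Y_j^i=0$ for all $i,j$. It satisfies
$$\|\phi\|_*+\|L_\e\phi\|_{**}+|c|_\omega\lesssim\|h\|_{**}.$$
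\end{lemma}

A contraction argument then solves \eqref{aux}.

\begin{proposition}\label{remainder}
There is a constant $C_1$ such that, for all parameters in $\cP$, problem \eqref{aux} has a unique solution $(\phi,c)$ with $\|\phi\|_*\le C_1$. The function $\phi$ belongs to $C^2(M)$, and is of class $C^1$ in the parameters with values in $C(M)\cap H^1(M)$. Moreover $|c|_\omega\lesssim1$ and $\|\phi\|_{H^1}^2=o(\delta_1)$.
\end{proposition}

\subsection{The reduced problem: proof of Theorems \ref{main} and \ref{fixed}}
The reduced energy is the $C^1$ function
$$F(\xi,t,z)=J_\e(\cW+\phi),$$
with $\phi$ given by Proposition \ref{remainder}. By $\nabla_\xi F$ we mean the derivative in $\xi$ when $t$ is fixed and $z$ is moved by parallel transport.

\begin{proposition}\label{reduced}
\begin{itemize}
\item[(i)] At a critical point of $F$, the function $\cW+\phi$ is a smooth solution of \eqref{eq}.
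\item[(ii)] On $\cP$ we have $F=kS_N/N+O(\delta_1)$ and, for $2\le\ell\le k$,
\begin{align*}
t_1\partial_{t_1}F&=\tfrac{\delta_1}{q-2}\big(2B_N-qA_N\Gamma(\xi)t_1+o(1)\big),\\
\nabla_\xi F&=-\delta_1\big(A_Nt_1\nabla\Gamma(\xi)+o(1)\big),\\
t_\ell\partial_{t_\ell}F&=\tfrac{\delta_\ell}{m-2}\big(2B_N-mC_NU(z_\ell)t_\ell+o(1)\big),\\
\nabla_{z_\ell}F&=-\delta_\ell\big(C_Nt_\ell\nabla U(z_\ell)+o(1)\big).
\end{align*}
\end{itemize}
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Fix a compact neighbourhood $K'$ of $K$ on which $\Gamma>0$. Choose $T$ so large that the numbers $qA_N\Gamma(\xi)$ for $\xi\in K'$, and $mC_NU(y)$ for $|y|\le1$, all lie in $[3B_N/T,B_NT]$. By Proposition \ref{reduced}, if $\xi\in K'$ and $\e$ is small, independently of $k$, then
\begin{equation}\label{faces}
\partial_{t_j}F>0\ \text{ if }t_j=1/T,\qquad \partial_{t_j}F<0\ \text{ if }t_j=T,\qquad z_j\cdot\nabla_{z_j}F>0\ \text{ if }|z_j|=1 .
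\end{equation}
Let $\Omega\subset K'$ be a smooth open set with $\nabla\Gamma\ne0$ on $\partial\Omega$, and let $\cP_\Omega$ be the part of $\cP$ where $\xi\in\overline\Omega$. For $\e$ below a threshold which depends on $\Omega$ but not on $k$, we also have
\begin{equation}\label{face2}
\nabla_\xi F\cdot\nabla\Gamma(\xi)<0\quad\text{if }\xi\in\partial\Omega .
\end{equation}
We now find a critical point of $F$ in each of the three cases.

\emph{Case (a).} Take $\Omega=\{\Gamma>b\}$, where $b<\max\Gamma$ is a regular value close to $\max\Gamma$. The boundary of $\Omega$ may be empty. Suppose that $F$ has no critical point in the compact set $\cP_\Omega$. By \eqref{faces} and \eqref{face2}, the continuous field $-(\nabla_\xi F,\nabla_tF,\nabla_zF)$, whose first component is lifted by parallel transport, has three properties:
\begin{itemize}
\item the derivative of $F$ along it is negative on $\cP_\Omega$;
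\item it points strictly inwards on the faces $\{\xi\in\partial\Omega\}$ and $\{|z_j|=1\}$;
\item it points strictly outwards on the faces $\{t_j=T^{\pm1}\}$.
\end{itemize}
A smooth field which is uniformly close to it has the same properties. Along its flow $F$ decreases at a definite rate, so every orbit leaves $\cP_\Omega$ in finite time. It does so exactly when $t$ first reaches the boundary of the cube $[1/T,T]^k$, and by transversality the exit time is continuous in the initial point. Fix $\bar\xi\in\Omega$, and send $t$ to the $t$-component of the exit point of the orbit starting at $(\bar\xi,t,0)$. This is a retraction of the cube onto its boundary, which is impossible.

So $F$ has a critical point in $\cP_\Omega$. Now take regular values $b_n\uparrow\max\Gamma$, with corresponding thresholds $\e_n\downarrow0$, and use $b_n$ for $\e\in[\e_{n+1},\e_n)$. This gives $d_g(\xi,K)=o(1)$, uniformly in $k$.

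\emph{Case (b).} Let $\Omega$ be a small ball about $\xi_0$ whose closure contains no other critical point of $\Gamma$. An orthonormal frame identifies $\cP_\Omega$ with a product of balls and intervals. By \eqref{faces} and \eqref{face2}, the linear homotopy between $(\nabla_\xi F,\nabla_tF,\nabla_zF)$ and
$$(\xi,t,z)\mapsto\big(-\nabla\Gamma(\xi),\ 1-t_1,\dots,1-t_k,\ z\big)$$
has no zero on $\partial\cP_\Omega$. The degree of the latter map is $\pm\deg(\nabla\Gamma,\Omega,0)\ne0$. So $F$ has a critical point in $\cP_\Omega$. At this point $\nabla\Gamma(\xi)=o(1)$, and hence $\xi\to\xi_0$.

\emph{Case (c).} The construction commutes with the symmetry $\sigma$, by the choice of $\Lambda$ and the uniqueness of $\phi$. Hence $F(\sigma(\xi),t,d\sigma\,z)=F(\xi,t,z)$. It follows that $\nabla_\xi F$ and $\nabla_zF$ vanish at the points $(\xi_0,t,0)$, and that $\cW+\phi$ is $\sigma$-invariant for these parameters. By \eqref{faces}, the maximum of $t\mapsto F(\xi_0,t,0)$ is attained in the interior of the cube. It gives a critical point of $F$.

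In all cases Proposition \ref{reduced}(i) yields a solution. Since $\nabla U$ vanishes only at the origin, Proposition \ref{reduced}(ii) shows that at the critical point
$$t_1=\frac{2B_N}{qA_N\Gamma(\xi)}+o(1),\qquad z_j=o(1),\qquad t_j=\frac{2B_N}{m\alpha_NC_N}+o(1)\quad(j\ge2).$$
By \eqref{par}, these are the asserted formulas for the scales and centres. The bound on $\phi$ is in Proposition \ref{remainder}. Finally, $\int_Mu_{\e,k}^{p+1}=NJ_\e(u_{\e,k})=kS_N+O(\delta_1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{fixed}}]
Fix a small $\e$, and take the solutions $u_{\e,k}$ of case (a). Part (i) follows from $\int_Mu_{\e,k}^{p+1}\ge kS_N-1$.

For (ii), let $k\to\infty$ along a diagonal subsequence such that $\xi$ and each $t_j$ and $z_j$ converge. The limits define infinite sequences $\mu_j,\xi_j$ through \eqref{par}, and corresponding functions $a$ and $\omega$. Since $\mu_j\le2^{-j}$ for all $k$, the centre of the last bubble converges to $\xi_*=\lim_j\xi_j$, and $\theta$ converges uniformly to $d_*=d_g(\cdot,\xi_*)$. By \eqref{size} and $\|\phi\|_*\le C_1$,
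$$C^{-1}a(\theta)^m-C\omega(\theta)\le\theta^mu_{\e,k}\le Ca(\theta)^m+C\omega(\theta).$$
By elliptic estimates, a subsequence converges in $C^2_{\rm loc}(M\setminus\{\xi_*\})$ to a solution $u\ge0$. It satisfies the same inequalities with $d_*$ in place of $\theta$. Now $a\le1$, $a(\mu_j)=1$, $a(r_j)=\rho_j^{1/2}\to0$ as $j\to\infty$, and $\omega(r)\to0$ as $r\to0$. This gives the assertions on the lower and upper limits. In particular $u\not\equiv0$. By the strong maximum principle $u$ is positive, and therefore smooth.
\end{proof}

\section{Appendix}

\begin{proof}[{\bf Proof of Lemma \ref{one}}]
A smooth function $A(\xi,x)$ which vanishes to order $n\ge0$ on the diagonal is $O_*(\vartheta^n)$. Indeed, in a chart we can write $A=\tilde A(\xi,w)$ with $w=x-\xi$, and then
$$D_XA=X(\xi)\cdot\partial_\xi\tilde A+(X(x)-X(\xi))\cdot\partial_w\tilde A=O(|w|^n).$$
In particular $\mu^2+Q_\xi=O_*(\vartheta^2)$ and $e_i\cdot\nabla_\xi Q_\xi=O_*(\vartheta)$. Also $\mu^2+Q_\xi\simeq\vartheta^2$. Part (i) now follows from the product and chain rules. For the lower bound on $W$ in case (F), note that $H_\xi$ is negligible near the diagonal, while away from it $W=\alpha_N\mu^m(G_\xi+O(\mu^2))$ by \eqref{green}.

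(ii) Near the diagonal we use $g_\xi$-normal coordinates $y$, with $r=|y|$. Conformal covariance gives
\begin{align*}
E^0&=\Lambda_\xi^pU_\mu\Big[\frac{2m\,r\partial_r\log v_\xi}{\mu^2+r^2}+\frac{N-2}{4(N-1)}R_{g_\xi}\Big]=O_*(\mu^m\vartheta^{2-2m})&&\text{in case (W)},\\
E^0&=\Lambda_\xi^pU_\mu^p\big[1-\big(1+(\mu^2+r^2)^mH_\xi\big)^p\big]=O_*(\mu^{m+2}\vartheta^{-4})&&\text{in case (F)}.
\end{align*}
Away from the diagonal, $E^0$ is a smooth function of $(\mu,\xi,x)$ multiplied by $\mu^m$ in case (W), and by $\mu^{m+2}$ in case (F), where $L_0G_\xi=0$. So these bounds hold everywhere. They imply $E^0=O_*(\vartheta^{q-2}W)$. They also imply the second estimate, because $\mu^m\vartheta^{4-m}\lesssim\mu^{5/2}\le\mu^{4\beta}$ and $\mu^{m+2}\vartheta^{m-2}\lesssim\mu^{2m\beta}$.

(iii) We have
$$J_\e(W)=\frac1N\int_MW^{p+1}+\frac12\int_ME^0W+\frac\e2\int_MW^2,\qquad \int_MW^2=2B_N\mu^2+O(\mu^3).$$
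Let $\mathcal B$ be a small fixed ball about $y=0$. In case (W), \eqref{cnc} and $N\ge7$ give $\int_MW^{p+1}=S_N+O(\mu^5)$ and
\begin{align*}
\int_ME^0W&=\frac{N-2}{4(N-1)}\int_{\mathcal B}R_{g_\xi}U_\mu^2\,dy+O(\mu^{N-2})\\
&=\frac{N-2}{4(N-1)}\,\frac{\Delta_{g_\xi}R_{g_\xi}(\xi)}{2N}\,\mu^4\int_{\R^N}|y|^2U^2+O(\mu^5|\log\mu|).
\end{align*}
The main term equals $-2A_N\Gamma(\xi)\mu^4$. In case (F) we expand in $(\mu^2+r^2)^mH_\xi$ and use $H_\xi=\Gamma(\xi)+O(r)$. This gives
\begin{align*}
\int_MW^{p+1}&=S_N+(p+1)\alpha_NC_N\Gamma(\xi)\mu^{2m}+O(\mu^{2m+1}),\\
\int_ME^0W&=-p\,\alpha_NC_N\Gamma(\xi)\mu^{2m}+O(\mu^{2m+1}),
\end{align*}
and $\frac{p+1}N-\frac p2=-\frac12$. The expansion follows in both cases.

In the integrals over $\mathcal B$, the point $\xi$ enters only through $v_\xi$, $R_{g_\xi}$, $H_\xi$ and $\Lambda_\xi$. These are smooth functions of $(\xi,y)$, so their Taylor remainders in $y$ keep their order after differentiation in $\xi$. The operator $\mu\partial_\mu$ preserves the bounds on the powers of $\mu$ and of $\mu^2+r^2$. The integrals over the complement of $\mathcal B$ are powers of $\mu$ times smooth functions of $(\mu,\xi)$. So the remainders can be differentiated as claimed.
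\end{proof}

We shall use the following elementary inequalities, valid because $1<p<2$:
\begin{equation}\label{elem}
|\cN(\phi)|\lesssim\min\{|\phi|^p,\cW^{p-2}\phi^2\},\qquad |f'(w_1)-f'(w_2)|\lesssim|w_1-w_2|^{p-1}.
\end{equation}

\begin{proof}[{\bf Proof of Lemma \ref{error}}]
Write $\cE=\sum_jE_j-I$, where $E_j=L_\e W_j-W_j^p$. Since $\mu_j^q\lesssim\delta_j$ and $\mu_1^{q-2}\simeq\e$, Lemma \ref{one} gives
\begin{equation}\label{Ej}
E_j=O_*(W_j)\ \text{ and }\ E_j=O_*(\delta_j^\beta\theta^{-m-2})\ \text{ on }M,\qquad E_j=O_*(\e W_j)\ \text{ on }\{\theta\le\mu_1\},
\end{equation}
where $O_*$ refers to the variables $(\mu_j,\xi_j,x)$.

\emph{Proof of (i).} On $\{\theta\ge\mu_1\}$ we have $\sum_j\delta_j^\beta\lesssim\omega(\theta)$. On $\{\theta\le\mu_1\}$ we have
$$\e\theta^{m+2}\cW\lesssim\e\theta^2=\delta_1(\theta/\mu_1)^2\le\omega(\theta).$$
This takes care of $\sum_jE_j$ and of its derivatives. Next,
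$$|D_XI|+|\partial_\ell^iI|\lesssim\sum_j(\cW^{p-1}-W_j^{p-1})W_j=I,$$
so it remains to bound $I$. By \eqref{I}, $\theta^{m+2}I\lesssim a_j^2(a_{j-1}^m+a_{j+1}^m)$ on $\cA_j$, all functions being evaluated at $\theta$. Since $m>2$, on $\cA_j$ we have
\begin{align*}
a_j^2a_{j+1}^m&\le(\theta/\mu_j)^2(\mu_{j+1}/\theta)^m\le\rho_{j+1}^{\frac{m+2}2}\simeq\delta_{j+1}^{p/2}\le\omega_{j+1}\le\omega(\theta),\\
a_j^2a_{j-1}^m&=(\mu_j/\theta)^2(\theta/\mu_{j-1})^m\le\rho_j^{\frac{m+2}2}\simeq\delta_j^{p/2}\le\omega_j\le\omega(\theta)&&\text{if }\theta\ge\mu_j,\\
a_j^2a_{j-1}^m&\le(\theta/\mu_j)^2\rho_j^m\simeq\e\theta^2\le\omega(\theta)&&\text{if }\theta\le\mu_j .
\end{align*}
Hence $\|I\|_{**}\lesssim1$, and (i) follows.

\emph{Proof of (ii).} We drop the indices from $\partial=\partial_\ell^i$, $Z=Z_\ell^i$ and $\rho=\rho_\ell$. Let $P$ be the integrand multiplied by $\theta^N$. By (i), \eqref{elem} and $|Z|\lesssim\cW$, we have $P\lesssim\omega(\theta)^2$. In view of \eqref{om2}, this settles the case $\ell=1$, and also the region $\{\theta\le\mu_\ell\}$ when $\ell\ge2$.

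Let $\ell\ge2$, so that $\delta_\ell\rho^s\simeq\rho^{m+s}$, and put $\tau=\theta/\mu_\ell$. We have $\partial\cE=\partial E_\ell-p(\cW^{p-1}-W_\ell^{p-1})Z$. By Lemma \ref{one}(i) and \eqref{Ej},
\begin{equation}\label{Z}
|Z|+|\partial E_\ell|\lesssim\theta^{-m}\tau^{-m-s}\quad\text{on }M .
\end{equation}
Since $\cW^{p-1}\lesssim\theta^{-2}$ and $|\phi|\lesssim\omega_1\theta^{-m}$, it follows that $P\lesssim\omega_1\tau^{-m-s}$. So the region $\{\theta\ge\mu_{\ell-1}\}$ contributes $O(\omega_1\rho^{m+s})=o(\rho^{m+s})$.

There remains the region $1\le\tau\le1/\rho$. There $\omega(\theta)=\omega_\ell\tau^p$ and $W_\ell\simeq\theta^{-m}\tau^{-m}$. Also $V:=\cW-W_\ell\simeq\theta^{-m}(\rho\tau)^m$, because $\rho_{\ell+1}\le\rho$. Therefore
$$\theta^2\cW^{p-2}|Z|\lesssim b(\tau):=\tau^{-s}\min\{\tau^{-2},(\rho\tau)^{2-m}\tau^{-m}\}.$$
We use the last estimate in \eqref{Ej}, the inequality $0\le\cW^{p-1}-W_\ell^{p-1}\le\cW^{p-2}V$, and \eqref{elem}. They give $P\lesssim P_1+P_2+P_3$, where
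$$P_1=\rho^m\omega_\ell\,\tau^{2+p-m-s},\qquad P_2=b(\tau)(\rho\tau)^m\omega_\ell\,\tau^p,\qquad P_3=b(\tau)\,\omega_\ell^2\,\tau^{2p}.$$
The function $P_1$ is a multiple of a power of $\tau$, and so are $P_2$ and $P_3$ on each side of $\tau=\rho^{-1/2}$. Their maxima are thus among the following values, where we use $\omega_\ell\rho^{-p}=\omega_{\ell-1}$:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&\tau=1&\tau=\rho^{-1/2}&\tau=\rho^{-1}\\\hline
P_1&\rho^m\omega_\ell&&\rho^{2m-2+s}\omega_{\ell-1}\\
P_2&\rho^m\omega_\ell&\rho^{1+(m+s-p)/2}\,\omega_\ell&\rho^{m+s}\omega_{\ell-1}\\
P_3&\omega_\ell^2&\rho^{1+s/2-p}\,\omega_\ell^2&\rho^{m+s}\omega_{\ell-1}^2
\end{array}$$
By \eqref{om} we have $\omega_\ell^2\lesssim\rho^{m+1+\eta}$, and $\omega_{\ell-1}\le\delta_{\ell-1}^{1/2}\lesssim\rho^{(m-2)/2}$. Hence every entry is $O(\rho^{m+s+\gamma})$ for some $\gamma=\gamma(N)>0$. In the middle column this uses $p<2$ for $P_2$, and $\eta>p-\frac32$ for $P_3$. By \eqref{polar}, the region contributes $O(\rho^{m+s+\gamma}|\log\rho|)=o(\rho^{m+s})$.
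\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{linear}}]
\emph{Step 1: the multipliers.} We have $|Y_j^i|\lesssim\theta^{-m-2}a_j(\theta)^{m+2}$. So \eqref{om3} gives
\begin{equation}\label{cY}
\Big\|\sum c_j^iY_j^i\Big\|_{**}\lesssim|c|_\omega .
\end{equation}
By Lemma \ref{one}(i), the matrix $(\int_MY_\ell^{i'}Z_\ell^i)_{i,i'}$ converges to the diagonal matrix with entries $\gamma_i=\int_{\R^N}U^{p-1}(\psi^i)^2>0$. By \eqref{inter} and \eqref{om3},
$$\sum_{j\ne\ell}\omega_j\int_M|Y_j^{i'}Z_\ell^i|\lesssim\omega_\ell\sum_{j\ne\ell}a_j(\mu_\ell)^{m-p}=o(\omega_\ell).$$
Therefore
\begin{equation}\label{gram}
\int_M\Big(\sum_{i',j}c_j^{i'}Y_j^{i'}\Big)Z_\ell^i=\gamma_ic_\ell^i+o(\omega_\ell)\,|c|_\omega .
\end{equation}
Now let $(\phi,c)$ be a solution, and test the equation with $Z_\ell^i$. Since $\cS Z_\ell^i=\partial_\ell^i\cE$ and $\delta_\ell\le\omega_\ell$, Lemma \ref{error}(ii) gives $\int_M(\cS\phi)Z_\ell^i=o(\omega_\ell)\|\phi\|_*$. By \eqref{om3}, $\int_M|hZ_\ell^i|\lesssim\omega_\ell\|h\|_{**}$. Hence
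\begin{equation}\label{cest}
|c|_\omega\lesssim\|h\|_{**}+o(1)\|\phi\|_* .
\end{equation}

\emph{Step 2: a pointwise bound.} The Green function of $L_\e$ is $O(d_g(x,x')^{2-N})$, uniformly in $\e$. For fixed $\gamma\in(0,2m)$ we have
$$\int_Md_g(x,x')^{2-N}\theta(x')^{-\gamma-2}\,d\nu_g(x')\lesssim\theta(x)^{-\gamma}.$$
Indeed, $\theta(x')\simeq\theta(x)$ where $d_g(x,x')\le\theta(x)/2$. Elsewhere $d_g(x,x')\gtrsim\theta(x)+\theta(x')$, and \eqref{polar} applies.

Let $n=p+\frac12<m$. Both $\Phi=\omega$ and $\Phi=\omega a^{1/2}$ satisfy $\Phi(r')\le\Phi(r)[(r'/r)^n+(r/r')^n]$ for all $r,r'>0$. Taking $\gamma=m\pm n$, we get
$$|L_\e^{-1}w|\lesssim\theta^{-m}\Phi(\theta)\qquad\text{whenever }|w|\le\theta^{-m-2}\Phi(\theta).$$
We apply this to $L_\e\phi=f'(\cW)\phi+h+\sum c_j^iY_j^i$. By \eqref{size}, \eqref{cY} and \eqref{cest},
\begin{equation}\label{point}
\frac{\theta^m|\phi|}{\omega(\theta)}\lesssim\big(a(\theta)^{1/2}+o(1)\big)\|\phi\|_*+\|h\|_{**}.
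\end{equation}

\emph{Step 3: the a priori estimate.} Suppose that $\|\phi\|_*\lesssim\|h\|_{**}$ fails. Then there is a sequence of solutions with $\e\to0$, $\|\phi\|_*=1$ and $\|h\|_{**}\to0$, along which $k$ and the parameters may vary. Let $\bar x$ be a point where the norm of $\phi$ is attained. By \eqref{point}, $a(\theta(\bar x))\gtrsim1$. So $\theta(\bar x)\simeq\mu_\ell$ for some $\ell$, which may also vary. Put
$$\tilde\phi(y)=\omega_\ell^{-1}\mu_\ell^m\phi(\exp_{\xi_\ell}\mu_\ell y),\qquad\tilde\theta(y)=\mu_\ell^{-1}\theta(\exp_{\xi_\ell}\mu_\ell y).$$
Since $\omega(r)\le\omega_\ell(r/\mu_\ell)^p$, we have $|\tilde\phi|\le\tilde\theta^{p-m}$. Along a subsequence, $\tilde\theta$ converges locally uniformly to $\theta_\infty=\theta_0+|y-y_*|$, with $y_*\in\R^N$ and $\theta_0\in\{0,1\}$.

On compact subsets of $\{\theta_\infty>0\}$ the rescaled potential converges uniformly to $pU^{p-1}$, by \eqref{size} and Lemma \ref{one}(i). The points corresponding to $\bar x$ stay in such a subset, and $|\tilde\phi|\gtrsim1$ at these points. By elliptic estimates, a subsequence of $\tilde\phi$ converges locally uniformly in $\{\theta_\infty>0\}$ to a function $\psi\not\equiv0$ with
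$$-\Delta\psi=pU^{p-1}\psi\quad\text{in }\R^N\setminus\{y_*\},\qquad|\psi|\le|y-y_*|^{p-m}.$$
Since $0<m-p<N-2$, the singularity is removable and $\psi$ tends to zero at infinity. So $\psi$ is the Newtonian potential of $pU^{p-1}\psi$. Iterating this representation gives $\psi=O(|y|^{2-N})$, and hence $\psi\in\mathcal D^{1,2}(\R^N)$. The functions $U^p\tilde\theta^{p-m}$ are uniformly integrable, both near $y_*$ and at infinity. So the orthogonality conditions pass to the limit and give $\int_{\R^N}U^{p-1}\psi^i\psi=0$ for $0\le i\le N$. Thus $\psi=0$, a contradiction.

The bounds on $c$ and $L_\e\phi$ follow from \eqref{cest}, \eqref{cY} and the equation. Finally, after applying $L_\e^{-1}$, the problem is given by a compact perturbation of the identity of $C(M)\times\R^{k(N+1)}$. We have shown that this operator is injective, so it is bijective.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{remainder}}]
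Let $\mathcal T$ be the operator $h\mapsto\phi$ of Lemma \ref{linear}. Then \eqref{aux} reads $\phi=\mathcal T(\cN(\phi)-\cE)$. By Lemma \ref{error}(i) we can fix $C_1$ with $\|\mathcal T\cE\|_*\le C_1/4$. If $\|\phi\|_*\le C_1$, then \eqref{elem} gives
\begin{equation}\label{small}
|f'(\cW+\phi)-f'(\cW)|\lesssim(C_1\omega_1)^{p-1}\theta^{-2}=o(1)\,\theta^{-2}.
\end{equation}
So on this ball $\cN$ has Lipschitz constant $o(1)$ from $\|\cdot\|_*$ to $\|\cdot\|_{**}$. Hence there is a unique fixed point in the ball, and it satisfies $\|\phi\|_*\le C_1/2$. Lemma \ref{linear} gives $|c|_\omega+\|L_\e\phi\|_{**}\lesssim1$. By \eqref{om2},
$$\|\phi\|_{H^1}^2\lesssim\int_M\phi L_\e\phi\lesssim\int_M\theta^{-N}\omega(\theta)^2=o(\delta_1).$$

Elliptic regularity gives $\phi\in C^2(M)$. After applying $L_\e^{-1}$, problem \eqref{aux} is a $C^1$ equation for $(\phi,c)\in C(M)\times\R^{k(N+1)}$. Its linearization is invertible by Lemma \ref{linear} and \eqref{small}. The implicit function theorem and uniqueness give the $C^1$ dependence in $C(M)$, and the equation then gives it in $H^1(M)$.
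\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{reduced}}]
We first regard $F$ as a function of the independent variables $(\mu_j,\xi_j)$. We write $\partial=\partial_\ell^i$, $Z=Z_\ell^i$, $\rho=\rho_\ell$, and define $s$ as in Lemma \ref{error}. Differentiating the orthogonality conditions gives $\int_MY_j^{i'}\partial\phi=-\int_M\phi\,\partial Y_j^{i'}$. This vanishes for $j\ne\ell$, and it is $O(\omega_\ell)$ for $j=\ell$, by $Y_\ell^{i'}=O_*(W_\ell^p)$ and \eqref{om3}. Hence, by \eqref{aux},
\begin{equation}\label{dF}
\partial F=\int_M\Big(\sum c_j^{i'}Y_j^{i'}\Big)Z+O(\omega_\ell^2|c|_\omega).
\end{equation}

\emph{Proof of (i).} At a critical point, \eqref{dF} and \eqref{gram} give $|c|_\omega=o(1)|c|_\omega$, so $c=0$. Thus $u=\cW+\phi$ solves $L_\e u=(u^+)^p$. It is not zero, since $\phi$ is small in $H^1(M)$ and $\cW$ is not. By the maximum principle $u$ is positive, and then it is smooth.

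\emph{Proof of (ii). Step 1: moving one bubble.} We insert \eqref{aux} in \eqref{dF} and use $\cS Z=\partial\cE$. By Lemma \ref{error}(ii) and \eqref{om2},
\begin{equation}\label{dF2}
\partial F=\int_M\cE Z+o(\delta_\ell\rho^s)=\partial J_\e(W_\ell)+\sum_{j\ne\ell}\int_ME_jZ-\int_MIZ+o(\delta_\ell\rho^s).
\end{equation}
Recall that $|E_j|\lesssim W_j$. By \eqref{inter}, the terms with $j>\ell$ add up to $O(\delta_{\ell+1})$. For $j<\ell$, \eqref{Z} gives
$$\int_M|E_jZ|\lesssim\int_0^\infty r^2a_j(r)^m\Big(\frac{\mu_\ell}r\Big)^{m+s}\frac{dr}r\lesssim\mu_j^2\Big(\frac{\mu_\ell}{\mu_j}\Big)^{m+s},$$
and these terms add up to $O(\mu_1^2\rho^{m+s})$. So the sum in \eqref{dF2} is $o(\delta_\ell\rho^s)$. For $\ell=1$, \eqref{Iint} and Lemma \ref{one}(iii) now yield
\begin{equation}\label{A}
\partial_1^0F=\delta_1\big(2B_N-qA_N\Gamma(\xi)t_1+o(1)\big).
\end{equation}

Let $\ell\ge2$, $\tau=\theta/\mu_\ell$ and $V_-=\sum_{j<\ell}W_j$. We have $V_-+\mu_{\ell-1}|\nabla V_-|\lesssim\mu_{\ell-1}^{-m}$ on $M$. We claim that
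\begin{equation}\label{claim}
\int_MIZ=\int_MpW_\ell^{p-1}V_-Z+o(\rho^{m+s})=\partial\int_MW_\ell^pV_-+o(\rho^{m+s}).
\end{equation}
This follows from \eqref{polar}, \eqref{Z} and the next five estimates.
\begin{itemize}
\item[$\diamond$] On $\{\theta\ge\mu_{\ell-1}\}$ we have $\theta^NI|Z|\lesssim\omega_1\tau^{-m-s}$. The contribution is $O(\omega_1\rho^{m+s})$.
\item[$\diamond$] On $\{r_\ell\le\theta\le\mu_{\ell-1}\}\subset\cA_{\ell-1}$, \eqref{I} gives
$$\theta^NI|Z|\lesssim(\rho\tau)^2\big(\tau^{-m}+\rho_2^m(\rho\tau)^m\big)\tau^{-m-s}.$$
The contribution is $O(\rho^{m+1+s/2}+\rho_2^m\rho^{m+s})$.
\item[$\diamond$] On $\{\theta\ge r_\ell\}$ we have $\theta^NW_\ell^{p-1}V_-|Z|\lesssim\rho^m\tau^{-2-s}$. The contribution is $O(\rho^{m+1+s/2})$.
\item[$\diamond$] On $\cA_\ell$ we have $|I-pW_\ell^{p-1}V_-|\lesssim W_{\ell-1}^p+W_\ell^{p-1}W_{\ell+1}$, and $\theta^NW_{\ell-1}^p|Z|\lesssim\rho^{m+2}\tau^{2-s}$ with $\tau\le\rho^{-1/2}$. By \eqref{inter}, the contribution is $O(\rho^{m+1+s/2}+\delta_{\ell+1})$.
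\item[$\diamond$] On $\{\theta<r_{\ell+1}\}$ we have $V_-\lesssim W_{\ell+1}$. By \eqref{inter} and \eqref{Iint}, both integrals over this set are $O(\delta_{\ell+1})$.
\end{itemize}
All these terms are $o(\rho^{m+s})$ by \eqref{rel2}, which proves \eqref{claim}.

By Lemma \ref{one}(i) and \eqref{par}, at the points $\exp_{\xi_\ell}(\mu_\ell y)$ with $y$ bounded we have
$$\mu_{\ell-1}^mV_-=U(z_\ell)+o(1),\qquad \mu_{\ell-1}^{m+1}\,e_i\cdot\nabla V_-=\partial_iU(z_\ell)+o(1).$$
Here the bubbles with $j\le\ell-2$ contribute only $O(\rho_2^m)$. Since $p\int_{\R^N}U^{p-1}\psi^0=mC_N$, dominated convergence gives
$$\partial_\ell^0\int_MW_\ell^pV_-=\rho^m\big(mC_NU(z_\ell)+o(1)\big).$$
For $i\ge1$, the bound $|D_{e_i}W_\ell^p|\lesssim W_\ell^p$ shows that $\partial_\ell^iW_\ell^p=-\mu_\ell\,e_i\cdot\nabla_xW_\ell^p+O(\mu_\ell W_\ell^p)$. We integrate by parts and use $\mu_\ell=o(\rho)$. This gives
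$$\partial_\ell^i\int_MW_\ell^pV_-=\mu_\ell\int_MW_\ell^p\,e_i\cdot\nabla V_-+O(\mu_\ell\rho^m)=\rho^{m+1}\big(C_N\partial_iU(z_\ell)+o(1)\big).$$
Finally $\mu_\ell^q=o(\delta_\ell)$ for $\ell\ge2$. So Lemma \ref{one}(iii) gives $\partial_\ell^0J_\e(W_\ell)=(2B_N+o(1))\delta_\ell$, and $\partial_\ell^iJ_\e(W_\ell)=o(\mu_\ell\delta_\ell)$ for $i\ge1$. Since $\rho^m=t_\ell\delta_\ell$, we conclude that for $\ell\ge2$ and $i\ge1$
\begin{equation}\label{B}
\begin{aligned}
\partial_\ell^0F&=\delta_\ell\big(2B_N-mC_NU(z_\ell)t_\ell+o(1)\big),\\
\mu_{\ell-1}\,e_i\cdot\nabla_{\xi_\ell}F&=-\delta_\ell\big(C_Nt_\ell\,\partial_iU(z_\ell)+o(1)\big).
\end{aligned}
\end{equation}

\emph{Step 2: moving the whole tower.} Let $X$ be a smooth vector field with $\|X\|_{C^1}\lesssim1$. We show that
\begin{equation}\label{C}
\sum_{j=1}^kX(\xi_j)\cdot\nabla_{\xi_j}F=-\delta_1\big(A_Nt_1\,X(\xi)\cdot\nabla\Gamma(\xi)+o(1)\big).
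\end{equation}
Let $\Psi_\lambda$ be the flow of $X$. We replace each $\xi_j$ by $\Psi_\lambda(\xi_j)$, keep the scales fixed, and mark the resulting objects with the index $\lambda$. All derivatives in $\lambda$ are taken at $\lambda=0$. For a function $A_\lambda(x)$ we write $D_XA=\partial_\lambda A+X\cdot\nabla_xA$, in agreement with the earlier notation. Then
\begin{equation}\label{transport}
\frac d{d\lambda}\int_MA_\lambda=\int_M(D_XA+A\dv X).
\end{equation}

We compare the true remainder $\phi_\lambda$ with the transported one, $\varphi_\lambda=\phi\circ\Psi_\lambda^{-1}$. It satisfies $\varphi_0=\phi$ and $D_X\varphi=0$. By \eqref{aux}, the orthogonality conditions for $\phi_\lambda$, and \eqref{transport},
\begin{equation}\label{s1}
\begin{aligned}
\frac d{d\lambda}\big[J_\e(\cW_\lambda+\phi_\lambda)-J_\e(\cW_\lambda+\varphi_\lambda)\big]&=\sum c_j^i\,\frac d{d\lambda}\int_MY^i_{j,\lambda}(\phi_\lambda-\varphi_\lambda)\\
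&=-\sum c_j^i\int_M(D_XY_j^i+Y_j^i\dv X)\,\phi .
\end{aligned}
\end{equation}
By \eqref{om3} this is $O(\sum_j\omega_j^2)=o(\delta_1)$.

Next we write
\begin{equation}\label{s2}
J_\e(\cW_\lambda+\varphi_\lambda)-J_\e(\cW_\lambda)=\int_M\cE_\lambda\varphi_\lambda+\frac12\int_M\varphi_\lambda L_\e\varphi_\lambda-\int_M\mathcal R(\cW_\lambda,\varphi_\lambda),
\end{equation}
where $\mathcal R(w,\varphi)=\frac1{p+1}\big[((w+\varphi)^+)^{p+1}-w^{p+1}\big]-w^p\varphi$. After the change of variables $\Psi_\lambda$, the quadratic term becomes the energy of the fixed function $\phi$ for the metric $\Psi_\lambda^*g$ and the potential composed with $\Psi_\lambda$. Its derivative is therefore $O(\|\phi\|_{H^1}^2)=o(\delta_1)$. We also have $D_X\mathcal R=\cN(\phi)D_X\cW$. By \eqref{elem},
$$|\mathcal R|+|D_X\mathcal R|\lesssim(\cW^{p-1}+|\phi|^{p-1})\phi^2\lesssim\theta^{-N}\omega(\theta)^2 .$$
By Lemma \ref{error}(i), the same bound holds for $(|\cE|+|D_X\cE|)|\phi|$. So \eqref{transport} and \eqref{om2} show that both \eqref{s2} and its derivative are $o(\delta_1)$.

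Finally,
\begin{equation}\label{s3}
J_\e(\cW)-\sum_jJ_\e(W_j)=\sum_{j<\ell}\int_M(W_j^p+E_j)W_\ell-\frac1{p+1}\int_M\tilde I,
\end{equation}
where $\tilde I=\cW^{p+1}-\sum_jW_j^{p+1}=I\,\cW+\sum_{j\ne\ell}W_j^pW_\ell$. We have
$$|D_X\tilde I|\lesssim\sum_j(\cW^p-W_j^p)W_j=\tilde I,\qquad \big|D_X\big[(W_j^p+E_j)W_\ell\big]\big|\lesssim(W_j^p+W_j)W_\ell .$$
By \eqref{inter}, \eqref{Iint} and \eqref{transport}, both \eqref{s3} and its derivative in $\lambda$ are $O(\delta_2)=o(\delta_1)$.

Adding \eqref{s1}, \eqref{s2} and \eqref{s3}, we see that $F-\sum_jJ_\e(W_j)$ and its derivative in $\lambda$ are $o(\delta_1)$. Lemma \ref{one}(iii) now gives \eqref{C}, as well as $F=kS_N/N+O(\delta_1)$.

\emph{Step 3: return to the variables $(\xi,t,z)$.} Let $\zeta(\lambda)$ be a unit speed geodesic with $\zeta(0)=\xi$, and let $\Pi_\lambda$ be the parallel transport along it. The formula
$$X(\exp_\xi y)=\chi(|y|)\,\frac d{d\lambda}\Big|_{\lambda=0}\exp_{\zeta(\lambda)}(\Pi_\lambda y)$$
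defines a vector field with $\|X\|_{C^1}\lesssim1$ and $X(\xi)=\zeta'(0)$. Along the curve $(\zeta(\lambda),t,\Pi_\lambda z)$ the scales are constant, and each $\xi_j$ has initial velocity $X(\xi_j)$. So \eqref{C} is the stated formula for $\nabla_\xi F$.

Since $\frac m{m-2}\le5$, \eqref{par} gives the following.
\begin{itemize}
\item The variable $t_\ell$ affects only the $\mu_j$ with $j\ge\ell$ and the $\xi_j$ with $j>\ell$. We have $|\partial_{t_\ell}\log\mu_j|\lesssim5^{j-\ell}$ and $|\partial_{t_\ell}\xi_j|\lesssim\mu_\ell$.
\item The variable $z_\ell$ affects only the $\xi_j$ with $j\ge\ell$, and $|\partial_{z_\ell}\xi_j|\lesssim\mu_{\ell-1}=\mu_\ell/\rho_\ell$.
\end{itemize}
By \eqref{B} and \eqref{rel2}, the bubbles with $j>\ell$ contribute to $\partial_{t_\ell}F$ and to $\nabla_{z_\ell}F$ at most a constant times
$$\sum_{j>\ell}\Big(5^{j-\ell}\delta_j+\frac{\mu_\ell}{\rho_\ell}\,\frac{\delta_j}{\mu_{j-1}}\Big)\lesssim\frac{\delta_{\ell+1}}{\rho_\ell}=o(\delta_\ell).$$
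As for the bubble $\ell$ itself, $t_\ell\partial_{t_\ell}\log\mu_\ell$ equals $\frac1{q-2}$ if $\ell=1$ and $\frac1{m-2}$ if $\ell\ge2$. In the frame $(e_i)$ we also have $\partial_{z_\ell}\xi_\ell=\mu_{\ell-1}(\mathrm{id}+o(1))$. The three remaining formulas now follow from \eqref{A} and \eqref{B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).

\bibitem{b} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. 21 (2008).

\bibitem{bm} S. Brendle, F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. 81 (2009).

\bibitem{cgs} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{cl} C.-C. Chen, C.-S. Lin, \emph{On the asymptotic symmetry of singular solutions of the scalar curvature equations}, Math. Ann. 313 (1999).

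\bibitem{cm} H. Chen, L. Ma, \emph{Positive solutions of Yamabe-type equations with general potentials}, arXiv:2610.34417.

\bibitem{cwy} W. Chen, J. Wei, S. Yan, \emph{Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations 252 (2012).

\bibitem{d} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. 63 (2003).

\bibitem{epv} P. Esposito, A. Pistoia, J. V\'etois, \emph{The effect of linear perturbations on the Yamabe problem}, Math. Ann. 358 (2014); arXiv:1210.7979.

\bibitem{hjwxz} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong, L. Zhang, \emph{Isolated singularities of solutions to the Yamabe equation in higher dimensions II}, arXiv:2610.24703.

\bibitem{kms} M. Khuri, F. C. Marques, R. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. 81 (2009).

\bibitem{lp} J. M. Lee, T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987).

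\bibitem{lwx} Y. Y. Li, J. Wei, H. Xu, \emph{Multi-bump solutions of $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ on lattices in $\R^n$}, arXiv:1305.4698.

\bibitem{mpv} F. Morabito, A. Pistoia, G. Vaira, \emph{Towering phenomena for the Yamabe equation on symmetric manifolds}, arXiv:1603.01538.

\bibitem{pwy} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018).

\bibitem{pv} A. Pistoia, G. Vaira, \emph{Clustering phenomena for linear perturbation of the Yamabe equation}, arXiv:1511.07028.

\bibitem{pr} B. Premoselli, \emph{Towers of bubbles for Yamabe-type equations and for the Br\'ezis--Nirenberg problem in dimensions $n\ge7$}, arXiv:2009.01515.

\bibitem{sy} R. Schoen, S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988).

\bibitem{vw} J. V\'etois, S. Wang, \emph{Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four}, Adv. Nonlinear Anal. 8 (2019).

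\bibitem{w} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. 20 (1947).

\bibitem{wy} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. 258 (2010).

\end{thebibliography}

\end{document}
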